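\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Strongly regular graphs with parameters $(81,30,9,12)$ and a characterization of the two known partial geometries $pg(5,5,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At least $48\,484\,245$ nonisomorphic strongly regular graphs with parameters $(81,30,9,12)$ are shown to exist. The previous lower bound, found by computer, was $16\,565\,438$. The two known partial geometries $pg(5,5,2)$ are characterized as the only ones whose point graph contains an induced $K_{3,3}$ in which each side has twelve common neighbours. No automorphisms are assumed, and the proofs use no computer.
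\end{abstract}

\section{Introduction}

A $k$-regular graph on $v$ vertices is {\em strongly regular}, or an $srg(v,k,\lambda,\mu)$, if two distinct vertices have $\lambda$ or $\mu$ common neighbours according as they are adjacent or not. In a {\em partial geometry} $pg(s,t,\alpha)$, lines have $s+1$ points, points lie on $t+1$ lines, two points share at most one line, and a point off a line is collinear with exactly $\alpha$ of its points. Collinearity defines the {\em point graph}, and graphs that arise in this way are called {\em geometric}. The point graph of a $pg(5,5,2)$ is an $srg(81,30,9,12)$. These notions are due to Bose \cite{Bose}; see \cite{BvM} for a recent account.

The first $pg(5,5,2)$ was constructed by van Lint and Schrijver \cite{vLS}, and De Winter \cite{DW} characterized it by means of an abelian group acting regularly on the points. Crnkovi\'c, \v{S}vob and Tonchev \cite{CST} expanded orbit matrices for groups of order 360 and 972. This raised the number of known $srg(81,30,9,12)$ from two to fourteen and gave a second $pg(5,5,2)$, which Kr\v{c}adinac \cite{Kr} found independently. Ihringer \cite{Ih} then computed the closure of the van Lint--Schrijver graph under Wang--Qiu--Hu switching on two triples. It consists of $16\,565\,438$ graphs, two of which are geometric. To our knowledge, this is the largest collection in the literature.

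Let $\Delta$ be the graph on 27 vertices obtained from the $3\times3$ grid graph by replacing each vertex by a coclique of size 3, called a {\em fibre}, and each edge by a $K_{3,3}$. A {\em copy} of $\Delta$ is a vertex set inducing $\Delta$. A {\em regular triple} in an $srg(81,30,9,12)$ is a coclique of size 3 with twelve common neighbours. The name follows the notion of regularity in generalized quadrangles \cite{PT}.

In this paper, we replace the prescribed groups of \cite{CST} by these configurations. We show that exactly $16\,563\,477$ graphs $srg(81,30,9,12)$ can be partitioned into three copies of $\Delta$, and we construct $31\,920\,768$ more that contain a single copy. We then prove that a $pg(5,5,2)$ with two completely joined regular triples is one of the two known geometries. The results are collected in Theorem \ref{main}. Whether a third $pg(5,5,2)$ exists without such triples is not decided here.

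The graphs $\Gamma(P)$ of Section \ref{three} are the case $n=3$ of a construction of Golubyatnikov \cite{Go}, who also used common neighbours of triples to recognize fibres. For related constructions that permute part of a graph, see \cite{BIK}. Our contribution there is the converse of the construction and the exact enumeration. Section \ref{single} uses the switching of Godsil and McKay \cite{GM} on several cocliques of size 6. One such coclique is already visible in the orbit matrix $OM^1_2$ of \cite{CST}.

\section{New strongly regular graphs $srg(81,30,9,12)$}\label{srgs}

Let $\Gamma$ be an $srg(81,30,9,12)$ with adjacency matrix $A$. Its eigenvalues are $30$, $3$ and $-6$. Hence the subgraph induced on a set $Z$ has average degree $\bar d(Z)$ satisfying
\begin{equation}\label{bound}
\bar d(Z)\le 3+|Z|/3,
\end{equation}
and in case of equality every vertex outside $Z$ has exactly $|Z|/3$ neighbours in $Z$.

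Let $F$ be a regular triple. As $\mu=12$, no vertex has exactly two neighbours in $F$. So the vertices outside $F$ consist of a set $T(F)$ of 12 vertices with three neighbours in $F$, a set of 54 with one, and a set $U(F)$ of 12 with none. Put $X(F)=F\cup T(F)\cup U(F)$.

Let $X$ be a copy of $\Delta$. Its fibres are regular triples, and equality holds in (\ref{bound}). Therefore every vertex outside $X$ has exactly one neighbour in each fibre, and $X=X(F)$ for every fibre $F$. Label the fibres by $W=\F_3^2$ and the vertices of each fibre by $\F_3$. The neighbours in $X$ of a vertex outside $X$ then form a function $W\to\F_3$, which we call its {\em word}. Two words agree in as many positions as the two vertices have common neighbours in $X$. Relabelling acts on words by a Hamming isometry. Since every permutation of $\F_3$ is affine, these isometries are affine maps.

Let $D$ be the space of affine functions on $W$, and let $Q(z)=z\cdot z=z_1^2+z_2^2$. The number of zeros of a polynomial of degree at most 2 on $W$ depends on its quadratic part $q$ as follows:
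\begin{equation}\label{zeros}
\begin{array}{c|c|c}
q\text{ degenerate}&q\text{ anisotropic}&q\text{ hyperbolic}\\ \hline
\text{a multiple of }3&1\text{ or }4&2\text{ or }5
\end{array}
\end{equation}

The grid graph is an $srg(9,4,1,2)$ with 72 automorphisms, so there are $5040$ grid graphs on $W$. Two of them are the graphs $P^r$, $r=\pm1$, in which $z\sim z'$ when $Q(z-z')=r$. The neighbourhood of $m$ in $P^r$ is the {\em circle} with centre $m$ and radius $r$.

\subsection{Graphs partitioned into three copies of $\Delta$}\label{three}

Let $P=(P_0,P_1,P_2)$ be a triple of grid graphs on $W$. The graph $\Gamma(P)$ has vertex set $\F_3\times W\times\F_3$, and $(i,z,x)\sim(j,z',x')$ when
\[
i=j\text{ and }z\sim z'\text{ in }P_i,\qquad\text{or}\qquad i\ne j\text{ and }(i-j)(x-x')=Q(z-z').
\]
The three {\em classes} $X_i=\{i\}\times W\times\F_3$ are copies of $\Delta$. With respect to $X_0$, the vertex $(i,a,x)$ has the word $x-iQ(z-a)$. Thus the words of $X_1$ form the coset $-Q+D$, those of $X_2$ form the coset $Q+D$, and a fibre consists of three words that differ by constants. The words of $(1,a,x)$ and $(2,b,y)$ differ by
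\begin{equation}\label{diff}
Q(z+a+b)+Q(a-b)+x-y .
\end{equation}
So they agree in one position if the vertices are adjacent, and on a circle otherwise.

\begin{prop}\label{frame}
The graphs $\Gamma(P)$ are $srg(81,30,9,12)$. Conversely, if an $srg(81,30,9,12)$ is partitioned into three copies of $\Delta$, then it is isomorphic to some $\Gamma(P)$ by a map taking these copies to the classes.
\end{prop}

\begin{proof}
The edges between classes are invariant under $i\mapsto i+1$, so the description by words applies to each class. Two vertices in different classes have four common neighbours in each of their own classes. In the third class they have one or four, according as they are adjacent or not. Two vertices in different fibres of one class have three common neighbours in each other class, and three or six in their own. Two vertices of one fibre have twelve. This proves the first statement.

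Conversely, let $X_0,X_1,X_2$ be the copies, and let $B_{ij}$ be the corresponding blocks of $A$. Two vertices in different copies have four common neighbours in each of these two copies. Hence $B_{ik}B_{kj}=4J-3B_{ij}$ for distinct $i,j,k$. Evaluating $B_{12}B_{20}B_{01}$ in two ways gives $B_{10}B_{01}=B_{12}B_{21}$. So the six common neighbours outside $X_1$ of two vertices in different fibres of $X_1$ are divided equally between $X_0$ and $X_2$. The same holds with $X_1$ and $X_2$ interchanged.

Let $\mathcal C_1,\mathcal C_2\subset\F_3^9$ be the sets of words of $X_1,X_2$ with respect to $X_0$. Distances within $\mathcal C_i$ are 9 for vertices of one fibre and 6 otherwise. Distances between $\mathcal C_1$ and $\mathcal C_2$ are 8 for adjacent vertices and 5 otherwise. Modulo 3, the distance between $c$ and $c'$ is $(c-c')\cdot(c-c')$. Fix $c_i\in\mathcal C_i$, put $g=c_1-c_2$, and let $D'$ be the span of $(\mathcal C_1-c_1)\cup(\mathcal C_2-c_2)$. By polarization, $D'$ is self-orthogonal, $g\perp D'$, and $g\cdot g=-1$.

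If $\dim D'\ge4$, then $g^\perp$ is a sum of four hyperbolic planes, and the standard form on $\F_3^9$ has determinant $-1$. This is false. So $\dim D'=3$ and $\mathcal C_i=c_i+D'$.

The code $D'$ has two words of weight 9, and after relabelling these are the nonzero constants. Its other nonzero words have weight 6, so each takes every value three times. Therefore a basis $1,z_1,z_2$ of $D'$ identifies the nine positions with $W$, and $D'$ with $D$.

Now $D^\perp$ consists of the polynomials of degree at most 2. If $g$ has quadratic part $az_1^2+bz_1z_2+cz_2^2$, then $-1=g\cdot g=b^2-4ac$. This form is anisotropic, so we may assume it is $Q$. Subtracting $(c_1+c_2)/2$ from all words gives $\mathcal C_1=-Q+D$ and $\mathcal C_2=Q+D$. The words determine the fibres and all edges between the copies, so the graph is some $\Gamma(P)$.
\end{proof}

Let $G$ be the group of permutations of $\F_3\times W\times\F_3$ that preserve the partitions into classes and fibres, and the edges between classes. It acts on the triples $P$. Let $G_0$ be the stabilizer of $X_0$. Recall that $Q$ has 16 {\em similitudes}, that is, linear maps $g$ with $Q(gz)=\lambda Q(z)$ and $\lambda=\pm1$.

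\begin{lem}\label{group}
On the fibres, $G$ induces the group of the $7776$ maps
\begin{equation}\label{maps}
(i,z)\mapsto(\pm i+c,\ gz+ia+b),\qquad c\in\F_3,\quad a,b\in W,\quad g\text{ a similitude}.
\end{equation}
On words with respect to $X_0$, the group $G_0$ induces all isometries that permute the cosets $Q+D$ and $-Q+D$. These are the maps $w\mapsto\pm w\circ\pi+d$, where $d\in D$ and $\pi$ is an affine map whose linear part is a similitude.
\end{lem}

\begin{proof}
The group $G$ contains the translations in $i$, $z$ and $x$, and the maps taking $(i,z,x)$ to
\[
(-i,z,-x),\qquad (i,gz,\lambda x),\qquad (i,\ z+ia,\ x+2z\cdot a+iQ(a)).
\]
These induce all maps (\ref{maps}), and translation in $x$ fixes every fibre. So they generate a group of order at least $3\cdot7776$.

An isometry permuting the two cosets preserves the third coset $D$. It therefore maps constants to translates of constants and affine functions to affine functions, so it has the stated form. There are $2\cdot144\cdot27=7776$ such isometries. As $G_0$ acts faithfully on $X_0$ and has index 3, both assertions follow.
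\end{proof}

\begin{lem}\label{overlap}
Let $X$ be a copy of $\Delta$ in an $srg(81,30,9,12)$, and let $P_X$ be the grid graph on its fibres. Suppose that whenever two words agree in exactly four positions, these positions form a circle. If another copy $X'$ meets $X$, then every fibre of $X'$ contains exactly one vertex of $X$, and $P_X=P^r$ for some $r$. If this vertex lies in the fibre $z$ of $X$, then the words of the other two agree precisely on the circle with centre $z$ and radius $r$.
\end{lem}

\begin{proof}
Let $F'$ be a fibre of $X'$. Any two of its vertices have $T(F')$ as their set of common neighbours. If two of them lie in $X$, then $T(F')$ contains a fibre of $X$, so $F'\subset X$. A comparison of common neighbours in the grid then shows that $F'$ is a fibre of $X$. This gives $X'=X(F')=X$, a contradiction.

Suppose that $F'=\{v,y,y'\}$, with $v$ in the fibre $z$ of $X$. The common neighbours of $v$ and $y$ in $X$ consist of one vertex in each fibre adjacent to $z$. So the words of $y$ and $y'$ agree precisely on the neighbourhood of $z$ in $P_X$. Moreover $|T(F')\cap X|=4$, so each fibre of $X'$ adjacent to $F'$ meets $X$. By connectivity, all fibres of $X'$ do. Thus $X\cap X'$ induces a grid graph. Distinct vertices of a grid graph have distinct neighbourhoods, so $X\cap X'$ meets each fibre of $X$ once.

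It follows that the neighbourhood of every $z$ in $P_X$ is a circle, say with centre $m(z)$. Circles of different radii share 0 or 2 points, whereas adjacent vertices of $P_X$ have one common neighbour. So all these circles have the same radius $r$. Counting common neighbours shows that $m$ is an isomorphism from $P_X$ to $P^r$. Hence, in $P^r$, we have $z'\sim m(z)$ if and only if $m(z')\sim m(z)$. This holds for all $z$, so $m(z')=z'$.
\end{proof}

\begin{prop}\label{count1}
The graphs $\Gamma(P)$ and $\Gamma(\hat P)$ are isomorphic if and only if $P$ and $\hat P$ lie in the same $G$-orbit. There are $16\,563\,477$ orbits.
\end{prop}

\begin{proof}
An isomorphism that maps classes to classes belongs to $G$. If some isomorphism does not, then both graphs contain a copy of $\Delta$ that is not a class.

Let $X'$ be such a copy in $\Gamma(P)$. By Lemma \ref{overlap}, each fibre of $X'$ has the form $\{(i,a_i,x_i):i\in\F_3\}$, and $P_i=P^{r_i}$ for all $i$. By the same lemma and (\ref{diff}),
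\[
a_0+a_1+a_2=0,\qquad r_i=-Q(a_{i+1}-a_{i+2})-x_{i+1}+x_{i+2}.
\]
The three differences $a_{i+1}-a_{i+2}$ are equal, so $r_0+r_1+r_2=0$ in $\F_3$. The $r_i$ are nonzero, so they are all equal. A similitude with $\lambda=-1$ interchanges $(P^{1},P^{1},P^{1})$ and $(P^{-1},P^{-1},P^{-1})$. So $P$ and $\hat P$ lie in the same orbit in this case too. The orbits are counted in the Appendix.
\end{proof}

Transposing two vertices of $P_i$ is a Wang--Qiu--Hu switching on two fibres \cite{Go}. The van Lint--Schrijver graph is one of the $\Gamma(P)$, as we shall see in Section \ref{geom}. So the graphs $\Gamma(P)$ account for all but 1961 of the graphs in \cite{Ih}.

\subsection{Graphs containing exactly one copy of $\Delta$}\label{single}

We identify the vertices of $X_1\cup X_2$ with their words. For $l=l_0+l_1z_1+l_2z_2\in D$, put $h_l=z_1^2-z_2^2+l$ and
\[
S_l=\{h_l+1+(z_1-s)^2: s\in\F_3\}\subset X_1,\qquad
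S'_l=\{h_l-1-(z_2-s)^2: s\in\F_3\}\subset X_2 .
\]
Completing squares shows that $C_l=S_l\cup S'_l$ is precisely the set of words in $X_1\cup X_2$ that nowhere agree with $h_l$. The set $R_l$ of the three fibres met by $S_l$ depends only on $l_2$, and the three possible sets partition the fibres of $X_1$. Similarly, the set $R'_l$ of fibres met by $S'_l$ depends only on $l_1$.

For $l\neq m$ we have $|C_l\cap C_m|\le1$. Indeed, a common vertex of $S_l$ and $S_m$ gives $l-m=(s'-s)(z_1+s+s')$, which determines $s$ and $s'$. A common vertex of $S'_l$ and $S'_m$ gives a similar expression in $z_2$.

A pair $(P,\cS)$ with $\cS\subset D$ is called {\em admissible} if:
\begin{enumerate}
\item $1\le|\cS|\le4$, and any two members of $\cS$ either differ by a constant or differ in both $l_1$ and $l_2$;
\item for every $l\in\cS$, the set $R_l$ is a coclique of $P_1$ and $R'_l$ is a coclique of $P_2$;
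\item $P_0\neq P^{\pm1}$.
\end{enumerate}
The sets $C_l$ with $l\in\cS$ are then pairwise disjoint. Let $\Theta$ be the block diagonal matrix that equals $\frac13J-I$ on each of them and $I$ elsewhere.

\begin{lem}\label{switch}
Let $(P,\cS)$ be admissible, and let $A$ be the adjacency matrix of $\Gamma(P)$. Then $\Theta A\Theta$ is the adjacency matrix of a graph $\Gamma(P,\cS)$, which is an $srg(81,30,9,12)$.
\end{lem}

\begin{proof}
Let $l\in\cS$. At each position $z$, each of the values $h_l(z)\pm1$ is taken by three words of $C_l$. So every vertex of $X_0$ has 0 or 3 neighbours in $C_l$.

Write a word of $X_1$ as $h_l+z_1^2+p_0+p_1z_1+p_2z_2$. Its fibre lies in $R_l$ exactly when $p_2=0$. It is adjacent to $h_l-1-(z_2-s)^2$ when their difference has a single zero, that is, when
\[
1+p_0-p_1^2-p_2^2+p_2s=0 .
\]
If $p_2\ne0$, the vertex has one neighbour in $S'_l$. It has two in $S_l$, because a vertex of a grid graph outside a 3-coclique has two neighbours in it. If $p_2=0$, the vertex has no neighbour in $S_l$. It is then adjacent to all of $S'_l$ if it lies in $S_{l+1}$, and to none of $S'_l$ otherwise. The map $w(z_1,z_2)\mapsto-w(z_2,z_1)$ gives the corresponding statements for $X_2$.

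Thus $C_l$ is a coclique, and every vertex has 0 or 3 neighbours in it. The matrix $\frac13J-I$ complements $(0,1)$-vectors of weight 3. The block of $A$ between $C_{l+1}$ and $C_l$ has the form $uv^T$ with $u,v$ of weight 3, so it becomes $(\one-u)(\one-v)^T$. If $l,m\in\cS$ differ in both linear coefficients, the block between $C_l$ and $C_m$ has all row and column sums 3, and is unchanged.

Hence $\Theta A\Theta$ is a symmetric $(0,1)$-matrix with zero diagonal. Since $\Theta$ is orthogonal and $\Theta\one=\one$, it satisfies the same equation $A^2+3A-18I=12J$ as $A$.
\end{proof}

In $\Gamma(P,\cS)$, the set $X_0$ is still a copy of $\Delta$. A vertex $w\in C_l$ with $l\in\cS$ now has the word $2h_l-w$, and the other words are unchanged. The new words are $h_l-1-(z_1-s)^2$ and $h_l+1+(z_2-s)^2$, and they are distinct by condition 1. We call the quadratic part of a word its {\em type}. Table \ref{types} follows from (\ref{zeros}).

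\begin{table}[ht]
\centering
\begin{tabular}{|c|c|cccc|}
\hline
Type & Number of words & $-Q$ & $-z_2^2$ & $Q$ & $z_1^2$\\
\hline
$-Q$ & $27-3|\cS|$ & 0&0&1&2\\
$-z_2^2$ & $3|\cS|$ & 0&0&2&1\\
$Q$ & $27-3|\cS|$ & 1&2&0&0\\
$z_1^2$ & $3|\cS|$ & 2&1&0&0\\
\hline
\end{tabular}
\caption{Words of $\Gamma(P,\cS)$ and their numbers of agreements modulo 3}\label{types}
\end{table}

\begin{lem}\label{unique}
The set $X_0$ is the only copy of $\Delta$ in $\Gamma(P,\cS)$.
\end{lem}

\begin{proof}
If two words agree in four positions, their types differ by $\pm Q$, so these positions form a circle. By Lemma \ref{overlap} and condition 3, any other copy $X'$ is disjoint from $X_0$.

The three words of a fibre of $X'$ then pairwise disagree everywhere. By Table \ref{types}, two of them have the same type. These two differ by a constant, and hence so do all three. At most 24 vertices have new words, so some fibre $F$ of $X'$ is a fibre of $X_1$ or $X_2$ that is disjoint from all $C_l$ with $l\in\cS$. Say $F\subset X_1$, and take $l\in\cS$.

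In $\Gamma(P)$, every vertex of $F$ has three neighbours in $C_l$, and a vertex of $S'_l$ has one neighbour in $F$. In $\Gamma(P,\cS)$ the latter vertex therefore has exactly two neighbours in $F$. So $F$ is not a regular triple, a contradiction.
\end{proof}

\begin{prop}\label{count2}
At least $31\,920\,768$ of the graphs $\Gamma(P,\cS)$ are pairwise nonisomorphic.
\end{prop}

\begin{proof}
Let $H\le G_0$ be the stabilizer of the pair of cosets $\{-z_2^2+D,\ z_1^2+D\}$. In the notation of Lemma \ref{group}, the linear part of $\pi$ must be one of the eight signed permutation matrices, and it determines the sign. So $|H|=8\cdot9\cdot27=1944$. The group $H$ permutes the functions $h_l$, and hence the sets $C_l$.

Let $\varphi:\Gamma(P,\cS)\to\Gamma(\hat P,\hat\cS)$ be an isomorphism. By Lemma \ref{unique}, it preserves $X_0$ and induces an isometry on words. The rows of Table \ref{types} are distinct, so this isometry permutes the types. The types $\pm Q$ have at least 15 words each, and the other two have at most 12. Any 15 words of a coset of $D$ span it affinely. So the isometry permutes the cosets $\pm Q+D$. By Lemma \ref{group} it is induced by some $\gamma\in G_0$, and $\gamma\in H$ because the other two types are also permuted.

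The maps $\varphi$ and $\gamma$ agree on $X_0$ and on all vertices with unchanged words. So $\gamma$ maps $\bigcup_{l\in\cS}C_l$ onto $\bigcup_{l\in\hat\cS}C_l$. Such a union contains at most four vertices of any other set $C_m$, so $\gamma$ maps $\cS$ to $\hat\cS$. Since $\gamma$ is affine on words, it takes $2h_l-w$ to $2\gamma(h_l)-\gamma(w)$. Hence $\varphi=\gamma$ on all vertices. Undoing the switching shows that $\gamma$ maps $(P,\cS)$ to $(\hat P,\hat\cS)$.

Each isomorphism class therefore arises from at most 1944 admissible pairs. It arises from at most 648 if $\cS+1=\cS$, since the translations in $x$ then fix $(P,\cS)$.

A grid graph has six 3-cocliques, which form two partitions of its vertices. So $5040\cdot6/84=360$ grid graphs on $W$ have a prescribed 3-coclique, and $5040\cdot2/280=36$ have two or three prescribed disjoint ones. There are 5038 choices for $P_0$. We sort the sets $\cS$ by the number of linear parts $(l_1,l_2)$ that occur.
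\begin{itemize}
\item With one linear part, there are $9\cdot6=54$ sets of size 1 or 2, and 9 sets with $\cS+1=\cS$. Each allows $360^2$ pairs $(P_1,P_2)$.
\item With two linear parts, there are $18(4\cdot9+2\cdot3)=756$ sets. With three, there are $6(27+3\cdot27)=648$. Each of these 1404 sets allows $36^2$ pairs $(P_1,P_2)$.
\end{itemize}
The number of isomorphism classes is thus at least
\[
5038\left(\frac{54\cdot360^2+1404\cdot36^2}{1944}+\frac{9\cdot360^2}{648}\right)=5038\cdot6336=31\,920\,768 .\qedhere
\]
\end{proof}

\section{A characterization of the known geometries $pg(5,5,2)$}\label{geom}

The following theorem collects the results of Section \ref{srgs} and adds the characterization.

\begin{thm}\label{main}
\begin{enumerate}
\item The graphs $srg(81,30,9,12)$ that can be partitioned into three copies of $\Delta$ form exactly $16\,563\,477$ isomorphism classes.
\item The graphs $srg(81,30,9,12)$ that contain exactly one copy of $\Delta$ form at least $31\,920\,768$ isomorphism classes. Hence there are at least $48\,484\,245$ nonisomorphic $srg(81,30,9,12)$.
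\item The point graph of a $pg(5,5,2)$ contains two regular triples that are completely joined to each other if and only if the geometry is isomorphic to that of van Lint and Schrijver or to that of \cite{CST,Kr}. In particular, exactly two of the $srg(81,30,9,12)$ containing a copy of $\Delta$ are geometric.
\end{enumerate}
\end{thm}

Parts 1 and 2 follow from Propositions \ref{frame}, \ref{count1} and \ref{count2} and Lemma \ref{unique}. To prove part 3, fix a $pg(5,5,2)$ with point--line incidence matrix $N$. Then $NN^T=A+6I$ and $NN^TN=9N+2J$.

A {\em $(0,3)$-set} is a set of 27 points that meets every line in 0 or 3 points. It attains (\ref{bound}), so every point outside it lies on exactly three lines that meet it.

A {\em net} consists of nine points and nine lines that induce an affine plane of order 3 with one parallel class deleted. The triples of the deleted class are its {\em groups}. By (\ref{bound}), the groups are cocliques, and every point outside the net has exactly three neighbours in it. Together with $\alpha=2$, this gives the following fact.
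\begin{itemize}
\item[(N)] Let $p$ be a point outside a net that lies on a line $L$ of the net, and let $L'$ be another line of the net. Then $p\notin L'$. Among the three points of $L'$ outside the net, $p$ has two neighbours if $L'$ is parallel to $L$, and one otherwise.
\end{itemize}

\begin{lem}\label{one}
If $F$ is a regular triple, then $X(F)$ is a $(0,3)$-set. A line meeting it contains either one point of $F$ and two of $T(F)$, or one point of $T(F)$ and two of $U(F)$. Every point of $T(F)$ has exactly three neighbours in $T(F)$.
\end{lem}

\begin{proof}
A line through $x\in F$ contains exactly two neighbours of another point of $F$. So it has two points in $T(F)$ and none in $U(F)$. Suppose that a line missing $F$ has $a$ points in $T(F)$ and $b$ points outside $X(F)$. Then $3a+b=6$, so the line has $2a$ points in $U(F)$.

Thus $m_L=|L\cap X(F)|\in\{0,3,6\}$ for every line $L$. We have $\sum m_L=162$, and by (\ref{bound}), $\sum m_L^2=27(\bar d(X(F))+6)\le486$. So $m_L=6$ does not occur. The last assertion follows because a point of $T(F)$ lies on three lines meeting $F$.
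\end{proof}

From now on, $F_1$ and $F_2$ are completely joined regular triples. Put $T_i=T(F_i)$ and $U_i=U(F_i)$, so that $F_2\subset T_1$ and $F_1\subset T_2$.

\begin{lem}\label{two}
We have $X(F_1)=X(F_2)$ and $|T_1\cap T_2|=3$.
\end{lem}

\begin{proof}
Put $n=|T_1\cap T_2|$. By Lemma \ref{one}, exactly nine edges join $F_2$ to the nine points of $T_1\setminus F_2$. So $n\le3$ and $|T_1\cap U_2|=2n$. Likewise $|U_1\cap T_2|=2n$.

The matrix $E=3I-A+\frac13J$ satisfies $E^2=9E$. The vector $E\one_{F_i}$ has the values $4,-2,1$ on $F_i,T_i,U_i$, and is zero elsewhere. Computing the inner product of these two vectors in two ways gives
\[
-54=-48+4n-8n+|U_1\cap U_2| .
\]
Thus $|U_1\cap U_2|=4n-6$, so $n\in\{2,3\}$ and $|X(F_1)\cap X(F_2)|=9n$.

Suppose that $n=2$. Each of the nine points of $K=X(F_1)\setminus X(F_2)$ lies on three lines missing $X(F_2)$, and each such line has three points in $K$. By (\ref{bound}), there are no further collinear pairs in $K$.

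Take $p\in T_1\cap T_2$. Each of the three lines through $p$ that miss $F_1$ has two points in $U_1$. At most one of these lies in $K$, so at least one lies in $X(F_2)$. That point is not in $F_2\subset T_1$. It is not in $T_2$ either, since the three neighbours of $p$ in $T_2$ form $F_1$. We obtain three points of $U_1\cap U_2$, whereas $|U_1\cap U_2|=2$.
\end{proof}

\begin{lem}\label{classes}
The points can be partitioned into three copies of $\Delta$ so that every line has three points in each of two copies. Within each copy, the lines going to one of the other copies lie over the rows of the grid, and the lines going to the third copy lie over the columns.
\end{lem}

\begin{proof}
Put $X=X(F_1)$ and $F_3=T_1\cap T_2$. The rest of $X$ consists of the sets
\[
Z_1=T_1\cap U_2,\qquad Z_2=U_1\cap T_2,\qquad Z_3=U_1\cap U_2,
\]
each of size 6. Apply Lemma \ref{one} to both $F_1$ and $F_2$. It shows that a line meeting $X$ does so in one of the following patterns:
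\[
\text{type I: } F_1F_2F_3\ \text{ or }\ Z_1Z_2Z_3,\qquad\qquad\text{type II: } F_iZ_iZ_i\quad(i=1,2,3).
\]
The set $K=F_1\cup F_2\cup F_3$ is a net. Each point of $F_i$ lies on three lines $F_iZ_iZ_i$, so it is adjacent to all of $Z_i$. In particular, $F_3$ is a regular triple.

The graph on $Z_i$ is cubic. It has no triangle, since a vertex of a triangle would have three neighbours on the line through the other two. So it is a $K_{3,3}$, with sides $Z_i^+$ and $Z_i^-$, and $F_i\cup Z_i^+\cup Z_i^-$ is a net.

\smallskip
{\em Step 1: the three parts.} A point outside $X$ lies on three lines meeting $X$, and has one neighbour in each $F_i$. So either it lies on one line $F_1F_2F_3$ and two lines $Z_1Z_2Z_3$, or it lies on three lines of type II. Let $Y$ and $Y'$ be the two corresponding sets of points. Each has size 27.

By (N) for the net $K$, every point of $Y$ has $2+6+2\cdot2=12$ neighbours in $Y$. Hence $\sum_L|L\cap Y|=162$ and $\sum_L|L\cap Y|^2=486$. The 27 lines of type I have three points in $Y$, and those of type II have none. For the 27 lines missing $X$, the two sums are therefore 81 and 243. So each of these lines has three points in $Y$ and three in $Y'$.

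\smallskip
{\em Step 2: $Y$ is a union of three nets.} Let $L$ be a line $Z_1Z_2Z_3$. Each point of $K$ has one neighbour in $L\cap X$, and hence one in $L\cap Y$. So the three lines of $K$ through the points of $L\cap Y$ form a parallel class of $K$.

Let $Y_1,Y_2,Y_3$ be the sets of points of $Y$ on the three parallel classes of $K$. Each $Y_m$ has nine points, and carries three lines of $K$ and six lines $Z_1Z_2Z_3$. Each of these six lines meets three of the others in $Y_m$. No three of them meet pairwise in $Y_m$. Otherwise the common point $y$ of two of them would have three neighbours on the third, one of them on the line of $K$ through $y$. So the intersection graph of the six lines is $K_{3,3}$, and $Y_m$ is a net. A point of $X$ has three neighbours in $Y_m$, so it lies on exactly one line of this net.

\smallskip
{\em Step 3: $X$ is a copy of $\Delta$.} The parallel classes of $Y_1$ partition $X$ into three sets $K,B,B'$ of size 9. By (N), every point of $X$ has six neighbours in its own set and three in each of the others. Let $A_{\rm I}$ and $A_{\rm II}$ be the adjacency matrices of collinearity on $X$ by lines of type I and II. Then $\beta=\one_B-\one_{B'}$ satisfies $(A_{\rm I}+A_{\rm II})\beta=3\beta$. It vanishes on $K$, and on each $Z_i$ it takes each of the values $\pm1$ three times.

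Let $M_1$ and $M_2$ be the blocks of $N$ for $X$ and the lines of type I and II. Let $M_3$ be the block for $Y$ and the lines of type I. From $NN^TN=9N+2J$ we get
\[
(M_1M_1^T+M_2M_2^T)M_1+M_1M_3^TM_3=9M_1+2J .
\]
Multiplying on the right by $M_1^T$ shows that $M_2M_2^TM_1M_1^T$ is symmetric. So $A_{\rm I}$ and $A_{\rm II}$ commute.

The graph of $A_{\rm II}$ is $3K_{3,3,3}$. Averaging over the nine triples $F_i,Z_i^\pm$ is the orthogonal projection onto the image of $A_{\rm II}$, so it commutes with both matrices. Let $\bar\beta$ be the average of $\beta$. It has sum zero on each $K_{3,3,3}$, so $A_{\rm II}\bar\beta=-3\bar\beta$, and therefore $A_{\rm I}\bar\beta=6\bar\beta$. The graph of $A_{\rm I}$ is 6-regular, so $\bar\beta$ is constant along lines of type I.

A sum of three numbers $\pm1$ is nonzero, so $\bar\beta$ takes opposite nonzero values on $Z_i^+$ and $Z_i^-$. Choose the notation so that it is positive on $Z_i^+$. Then $\bigcup_i Z_i^+$ and $\bigcup_i Z_i^-$ are nets. Hence $X$ is a copy of $\Delta$, with the lines of type I over its rows and those of type II over its columns.

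\smallskip
{\em Step 4: $Y$ and $Y'$ are copies of $\Delta$.} By (N), the three lines of type I through a point of $Y$ lie over different rows of $X$. So each parallel class of $Y_m$ is also a parallel class of the net on one row.

Let $y'\in Y'$. Its neighbours in this row consist of one point from each group. They are not on a line of the net, since $\alpha=2$. So they form a triangle of the affine plane with one side in each of the three directions of the net, and the lines of any parallel class contain $2,1,0$ of them. These lines therefore contain $0,1,2$ neighbours of $y'$ in $Y_m$.

This holds for all three parallel classes of $Y_m$. So the three neighbours of $y'$ in $Y_m$ are pairwise collinear, and lie in different groups. The same is true of the neighbours in $Y_m$ of a point of $X$. Hence two points of a group of $Y_m$ have all twelve of their common neighbours in $Y$. They therefore have the same neighbourhood in $Y$.

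Thus the graph on $Y$ is obtained by tripling the vertices of a 4-regular graph on the nine groups. The lines of type I give three disjoint triangles in this graph. The remaining edges form a 2-regular graph, which is covered by the triangles coming from the lines that miss $X$. So the 4-regular graph is a grid, and the lines lie over its rows and columns as claimed.

Finally, the fibres in a column of $X$ are also completely joined regular triples. Starting from two of them interchanges $Y$ and $Y'$, which gives the same conclusion for $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
By Lemma \ref{classes} and Proposition \ref{frame}, we may assume that the point graph is $\Gamma(P)$, with the three copies as its classes. Let a line consist of the points $(i,a_s,x_s)$ and $(i+1,b_t,y_t)$, where $s,t=1,2,3$. Then $y_t-x_s=Q(a_s-b_t)$ for all $s,t$, and so
\[
(a_s-a_{s'})\cdot(b_t-b_{t'})=0 .
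\]
The $a_s$ are distinct, and so are the $b_t$. Hence they form two perpendicular affine lines of $W$.

By Lemma \ref{classes}, the triples $\{a_1,a_2,a_3\}$ that arise for a fixed $i$ partition $W$. So they have a common direction $d_i$. The line through adjacent points $(i,a,x)$ and $(i+1,b,y)$ consists of the neighbours of the second point in $X_i$ over $a+d_i$, and the neighbours of the first in $X_{i+1}$ over $b+d_i^\perp$. Thus $(d_0,d_1,d_2)$ determines the geometry.

The rows and columns of $X_{i+1}$ have different directions, so $d_{i+1}\ne d_i^\perp$ for all $i$. The four directions of $W$ form two perpendicular pairs. So either all $d_i$ are equal, or two are equal and the third lies in the other pair. The similitudes are transitive on directions, and the stabilizer of a direction interchanges the two members of the other pair. Using also $i\mapsto i+1$, we conclude that there are at most two such geometries up to isomorphism.

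It remains to see that both known geometries satisfy the hypothesis. We use their description in \cite[Section 2]{Kr}. Let $e_1,\dots,e_4$ be a basis of $\F_3^4$, and let $e_5=-(e_1+\dots+e_4)$. The lines of the van Lint--Schrijver geometry are the translates of $\{0,e_1,\dots,e_5\}$. The second geometry has the same lines meeting $N_0=\langle e_1,e_2,e_3-e_4\rangle$. In both, two points of $N_0$ are collinear precisely when their difference lies in
\[
\{\pm e_1,\ \pm(e_3-e_4)\}+\langle e_1+e_2\rangle .
\]
So $N_0$ is a copy of $\Delta$, and two adjacent fibres of any copy are completely joined regular triples. The two geometries have nonisomorphic point graphs \cite{CST,Kr}, which completes the proof.
\end{proof}

We have not been able to remove the hypothesis in part 3, or to weaken it to a single regular triple. The number in part 2 is only a lower bound.

\section*{Appendix}

{\sc The number of $G$-orbits on triples of grid graphs}

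\medskip
For a permutation $\tau$ of $W$, let $f(\tau)$ be the number of grid graphs invariant under $\tau$. It equals $k|C_{S_9}(\tau)|/72$, where $k$ is the number of automorphisms of the grid graph that have the cycle type of $\tau$. The nonzero values are as follows.
\[
\begin{array}{c|cccccc}
\text{cycle type}&1^9&2^31^3&2^41&3^3&6\,3&4^21\\ \hline
k&1&12&9&8&24&18\\
|C_{S_9}(\tau)|&9!&288&384&162&18&32\\
f&5040&48&48&18&6&8
\end{array}
\]
The similitudes are $\pm1$, six elements with square $-1$, four reflections, and four elements of order 8. For the map $z\mapsto gz+b$, the value of $f$ is:
\begin{itemize}
\item 5040 or 18 if $g=1$, according as $b=0$ or not;
\item 48 if $g=-1$, 8 if $g^2=-1$, and 0 if $g$ has order 8;
\item 48 or 6 if $g$ is a reflection, according as $b\in\mathrm{Im}(g-1)$ or not.
\end{itemize}
A map (\ref{maps}) inducing $i\mapsto i$, $i\mapsto-i$ or $i\mapsto i+1$ fixes, respectively,
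\[
\prod_{i\in\F_3}f(gz+ia+b),\qquad f(gz+b)\,f\big(g^2z+(g-1)a+(g+1)b\big),
\]
or
\[
f\big(g^3z+(g-1)a+(g^2+g+1)b\big)
\]
triples. Summing over $a$ and $b$ gives Table \ref{burnside}. The elements of order 8 contribute nothing.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
$g$ & Number & $i\mapsto i$ & $i\mapsto -i$ & $i\mapsto i+1$\\
\hline
$1$&1&$5040^3+24\cdot5040\cdot18^2+56\cdot18^3$&$9\cdot5040^2+72\cdot18^2$&$81\cdot5040$\\
$-1$&1&$81\cdot48^3$&$9\cdot48(5040+8\cdot18)$&$81\cdot48$\\
$g^2=-1$&6&$81\cdot8^3$&$81\cdot8\cdot48$&$81\cdot8$\\
reflection&4&$9(48^3+2\cdot6^3+6\cdot48\cdot6^2)$&$144(3\cdot5040+6\cdot18)+54\cdot6\cdot18$&$81\cdot48$\\
\hline
Total&&$5040^3+53\,094\,528$&$239\,858\,496$&$431\,568$\\
\hline
\end{tabular}
\caption{Numbers of fixed triples}\label{burnside}
\end{table}

The three transpositions of the classes contribute equally, as do the two 3-cycles. By Burnside's lemma, the number of orbits is
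\[
\frac{5040^3+53\,094\,528+3\cdot239\,858\,496+2\cdot431\,568}{7776}=16\,563\,477 .
\]

\end{document}
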